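\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\PL}{\mathcal{P}_{\textit{\l}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ar}{\operatorname{\mathsf{Ar}}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{The extensions of a logic of left variable inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
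\subjclass[2020]{Primary: 03G27. Secondary: 03B55, 08C15.}
\keywords{P\l onka sums, variable inclusion, lattices of logics, regularized varieties}

\begin{abstract}
We describe the finitary extensions of the left variable inclusion companion $\vdash^{l}$ of an arbitrary finitary logic $\vdash$ with a partition function. Each of them is complete with respect to P\l onka sums with only two fibers, and their lattice is dually isomorphic to a lattice of classes of homomorphisms between models of $\vdash$. For consistent superintuitionistic logics we obtain a dichotomy. If $\vdash$ is a finite-valued G\"odel logic, then $\vdash^{l}$ has finitely many extensions. Otherwise there are continuum many finitary logics between $\vdash^{l}$ and $\vdash$. The same dichotomy holds for the subquasivarieties of regularized varieties of Heyting algebras.
\end{abstract}

\maketitle

\section{Introduction}

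Every propositional logic $\vdash$ has a sublogic $\vdash^{l}$ in which a premise can be used only if all its variables occur in the conclusion:
\[
\Gamma\vdash^{l}\varphi\iff \{\gamma\in\Gamma:\Var(\gamma)\subseteq\Var(\varphi)\}\vdash\varphi .
\]
It is called the \emph{left variable inclusion companion} of $\vdash$. The best known instance is paraconsistent weak Kleene logic PWK, the companion of classical logic \cite{BGPP,GMR}.

Bonzio, Moraschini and Pra Baldi \cite{BMP} founded the general theory of these logics on P\l onka sums of matrices; see also the monograph \cite{BPP}. They showed that, if $\vdash$ is finitary and has a partition function, then the reduced models of $\vdash^{l}$ are P\l onka sums of models of $\vdash$. They also showed that the companion of a consistent logic is never protoalgebraic. Thus the usual correspondence between extensions and quasivarieties is not available, and their results leave open which logics lie above $\vdash^{l}$.

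To our knowledge, this question has been answered only over classical logic. Paoli and Pra Baldi proved that exactly one logic lies strictly between PWK and classical logic \cite{PP21}, and later treated a variant of PWK \cite{PP24}. The parallel algebraic question concerns the regularization $\widetilde{\K}$ of a strongly irregular variety $\K$, whose members are the P\l onka sums of members of $\K$ (see \cite{BZ} for recent work). The subvarieties of $\widetilde{\K}$ are well understood \cite{DG}. Its subquasivarieties were studied by Bergman and Romanowska \cite{BR}, who described them in several cases where $\K$ is minimal as a quasivariety.

We answer the logical question for every finitary logic with a partition function. The starting point is that two fibers always suffice: each finitary extension of $\vdash^{l}$ is complete with respect to P\l onka sums given by a single homomorphism (Theorem \ref{thm:two}). Four closure conditions characterize the classes of homomorphisms that arise, and this yields a dual isomorphism of lattices (Theorem \ref{thm:iso}). Likewise, every subquasivariety of $\widetilde{\K}$ is generated by sums with at most two fibers (Lemma \ref{lem:quasi}).

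We then use this description to count extensions. There are finitely many when $\vdash$ is algebraized by a finitely generated discriminator variety, for instance when it is a finite-valued \L ukasiewicz logic (Corollary \ref{cor:disc}). For superintuitionistic logics the count is complete (Theorem \ref{thm:main}):
\begin{quote}
\emph{Let $\vdash$ be a consistent superintuitionistic logic. If $\vdash$ is a finite-valued G\"odel logic, then $\vdash^{l}$ has finitely many extensions. In every other case there are $2^{\aleph_0}$ finitary logics between $\vdash^{l}$ and $\vdash$.}
\end{quote}
The second alternative occurs even for logics that have only finitely many finitary extensions themselves. It also applies to the basic substructural and modal logics (Corollary \ref{cor:others}). On the algebraic side, we find that the regularization of the variety of bounded distributive lattices already has $2^{\aleph_0}$ subquasivarieties (Example \ref{ex:dl}).

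Several tools are adapted from elsewhere. The proof of Theorem \ref{thm:iso} is a two-sorted version of the diagram argument in Czelakowski's description of model classes \cite{Cz}. The rules of Section \ref{sec:char} are modeled on Jankov's characteristic formulas \cite{Ja}. Graph homomorphisms were used by P\v{r}enosil \cite{Pr} to produce continuum many extensions of Belnap's logic. We do not treat logics without a partition function, and we do not obtain a criterion for finiteness that covers all finite-valued logics.

\section{Preliminaries}

\subsection*{Logics and matrices}

We refer to \cite{Font} for abstract algebraic logic and to \cite{BS} for universal algebra. As in \cite{BMP}, languages have no constant symbols, and constants are represented by constant unary operations. A \emph{logic} is a substitution invariant consequence relation on the formula algebra $\Fm$ over countably many variables. A \emph{rule} is an expression $\Gamma\rhd\varphi$ with $\Gamma$ finite.

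A \emph{matrix} is a pair $\langle\A,F\rangle$, where $F\subseteq A$ is the set of \emph{designated} elements. A \emph{homomorphism of matrices} is a homomorphism of algebras that sends designated elements to designated ones. It is \emph{strict} if it also sends undesignated elements to undesignated ones. A matrix is \emph{reduced} if its Leibniz congruence is the identity.

Every logic is complete with respect to its reduced models. A class of matrices closed under ultraproducts defines a finitary logic, and so does a finite set of finite matrices.

If $\vdash$ is \emph{equivalential}, there is a set of formulas $E(x,y)$ such that, in each reduced model $\langle\A,F\rangle$, we have $a=b$ if and only if $E(a,b)\subseteq F$. The logic is \emph{finitely} equivalential if $E$ can be taken finite. If $\vdash$ is \emph{algebraized} by a variety $\K$, then it is equivalential, and its reduced models are the matrices $\langle\A,F\rangle$ where $\A\in\K$ and $F$ is the set of solutions of a fixed set $\tau(x)$ of equations.

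\subsection*{P\l onka sums}

A \emph{directed system} $X$ consists of a join-semilattice $I$, pairwise disjoint matrices $\langle\A_i,F_i\rangle$ for $i\in I$, called \emph{fibers}, and homomorphisms of matrices $f_{ij}\colon\langle\A_i,F_i\rangle\to\langle\A_j,F_j\rangle$ for $i\le j$, called \emph{transitions}. Each $f_{ii}$ is the identity, and $f_{jk}f_{ij}=f_{ik}$.

The \emph{P\l onka sum} $\PL(X)$ has universe $\bigcup A_i$ and designated set $\bigcup F_i$. To evaluate a formula, one sends the values of its variables to the fiber indexed by the join of their indices, and computes there. Sums of algebras are defined in the same way.

A variety $\K$ is \emph{strongly irregular} if it satisfies $x\cdot y\approx x$ for some formula $x\cdot y$ in which both variables occur. In this case the sums of members of $\K$ form, up to isomorphism, a variety $\widetilde{\K}$, the \emph{regularization} of $\K$ \cite{Pl67,Pl69}. In such a sum,
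\begin{equation}\label{eq:dot}
c\cdot d=f_{i,i\vee j}(c)\qquad\text{for }c\in A_i\text{ and }d\in A_j .
\end{equation}

A formula $x\cdot y$ in which both variables occur is a \emph{partition function} for $\vdash$ if $x\vdash x\cdot y$ and the algebraic counterpart of $\vdash$ satisfies
\begin{gather*}
x\cdot x\approx x,\qquad x\cdot(y\cdot z)\approx(x\cdot y)\cdot z\approx x\cdot(z\cdot y),\\
g(x_1,\dots,x_n)\cdot y\approx g(x_1\cdot y,\dots,x_n\cdot y),\qquad y\cdot g(x_1,\dots,x_n)\approx y\cdot x_1\cdots x_n
\end{gather*}
for every basic operation $g$. Products are associated to the left. A logic algebraized by a strongly irregular variety has a partition function. In the presence of a lattice reduct one can take $x\wedge(x\vee y)$.

\begin{theorem}[{\cite[Sections 3--5]{BMP}}]\label{thm:BMP}
Let $\vdash$ be a logic.
\begin{enumerate}[\normalfont(i)]
\item Every P\l onka sum of models of $\vdash$ is a model of $\vdash^{l}$.
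\item If $\vdash$ is finitary and has a partition function, then every reduced model of $\vdash^{l}$ is a P\l onka sum of models of $\vdash$ that satisfy $x\cdot y\approx x$.
\item If, moreover, $\vdash$ is equivalential, then these models can be taken reduced.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:wlog}
Let $\vdash$ be as in (ii), and let $\vdash_0$ be its extension by the rule $x\cdot y\rhd x$. By (ii) and (i), every reduced model of $\vdash^{l}$ is a model of $\vdash_0^{l}$. Hence the two companions coincide, and there is no loss in assuming that $x\cdot y\vdash x$. \qed
\end{remark}

\section{Two fibers suffice}\label{sec:two}

In this section and the next, $\vdash$ is a finitary logic with a partition function such that $x\cdot y\vdash x$. In a model of $\vdash$, therefore, $a\cdot b$ is designated exactly when $a$ is.

\begin{definition}
An \emph{arrow} is a homomorphism of matrices $f\colon M\to N$ between models of $\vdash$. We write $1_M$ for the identity arrow of $M$. We write $\PL(f)$ for the P\l onka sum, over the two-element chain, of disjoint copies of $M$ and $N$ with transition $f$.

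A \emph{morphism} from $f\colon M\to N$ to $f'\colon M'\to N'$ is a pair $(h,k)$ of homomorphisms of matrices $h\colon M\to M'$ and $k\colon N\to N'$ such that $kf=f'h$.
\end{definition}

Given a rule $\Gamma\rhd\varphi$, put $\Gamma^{+}=\{\gamma\in\Gamma:\Var(\gamma)\subseteq\Var(\varphi)\}$ and $\Gamma^{-}=\Gamma\setminus\Gamma^{+}$.

\begin{definition}
An arrow $f\colon\langle\A,F\rangle\to\langle\B,G\rangle$ \emph{refutes} $\Gamma\rhd\varphi$ if there are homomorphisms $v\colon\Fm\to\A$ and $w\colon\Fm\to\B$ such that $w(x)=f(v(x))$ for all $x\in\Var(\varphi)$, and
\[
v[\Gamma^{+}]\subseteq F,\qquad w[\Gamma^{-}]\subseteq G,\qquad v(\varphi)\notin F.
\]
Otherwise $f$ \emph{satisfies} the rule.
\end{definition}

Two facts follow at once. First, $1_M$ refutes a rule if and only if the rule fails in $M$. Second, suppose that $(h,k)\colon f\to f'$ is a morphism and that $f$ refutes the rule by means of $v$ and $w$. If $h(v(\varphi))$ is undesignated, then $f'$ refutes the rule by means of $hv$ and $kw$. This is the case whenever $h$ is strict.

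\begin{lemma}\label{lem:two}
Let $X$ be a directed system of models of $\vdash$. A rule fails in $\PL(X)$ if and only if it is refuted by some transition $f_{ij}$ of $X$, where $i\le j$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\rhd\varphi$ fails in $\PL(X)$ under a valuation $e$. Write $i(\psi)$ for the index of the fiber of $e(\psi)$. Put $i=i(\varphi)$, and let $j$ be the join of the indices $i(x)$ of all variables $x$ of the rule. Choose valuations $v$ in $\A_i$ and $w$ in $\A_j$ such that
\begin{align*}
v(x)&=f_{i(x)i}(e(x))&&\text{for }x\in\Var(\varphi),\\
w(x)&=f_{i(x)j}(e(x))&&\text{for all variables $x$ of the rule.}
\end{align*}
Then $v(\gamma)=f_{i(\gamma)i}(e(\gamma))$ for $\gamma\in\Gamma^{+}$, and $w(\gamma)=f_{i(\gamma)j}(e(\gamma))$ for $\gamma\in\Gamma^{-}$. These elements are designated, while $v(\varphi)=e(\varphi)$ is not. Hence $f_{ij}$ refutes the rule.

Conversely, let $f_{ij}$ refute the rule by means of $v$ and $w$. Put $e(x)=v(x)$ for $x\in\Var(\varphi)$, and $e(x)=w(x)$ otherwise. Then $e$ agrees with $v$ on $\Gamma^{+}\cup\{\varphi\}$. Each $\gamma\in\Gamma^{-}$ contains a variable with value in $A_j$, so it is evaluated in $\A_j$ and $e(\gamma)=w(\gamma)$. Thus the rule fails under $e$.
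\end{proof}

For a finitary extension $\vdash'$ of $\vdash^{l}$, let $\Ar(\vdash')$ be the class of arrows $f$ such that $\PL(f)$ is a model of $\vdash'$. By Lemma \ref{lem:two}, an arrow $f\colon M\to N$ belongs to $\Ar(\vdash')$ exactly when $f$, $1_M$ and $1_N$ satisfy all rules valid in $\vdash'$.

Products and ultraproducts of arrows are formed componentwise. The sum of an ultraproduct of arrows is isomorphic to the ultraproduct of their sums.

\begin{theorem}\label{thm:two}
Every finitary extension $\vdash'$ of $\vdash^{l}$ is complete with respect to $\{\PL(f):f\in\Ar(\vdash')\}$.
\end{theorem}

\begin{proof}
This class consists of models of $\vdash'$ and is closed under ultraproducts, so it defines a finitary extension of $\vdash'$. It suffices to show that each rule not valid in $\vdash'$ fails in one of its members.

Such a rule fails in a reduced model of $\vdash'$. By Theorem \ref{thm:BMP}(ii), this model has the form $\PL(X)$ for a directed system $X$ of models of $\vdash$. By Lemma \ref{lem:two}, all transitions of $X$, including the identities, satisfy the rules of $\vdash'$. They therefore belong to $\Ar(\vdash')$. By the same lemma, one of them refutes the given rule, which then fails in the sum of that transition.
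\end{proof}

\begin{definition}
A class $\Cl$ of arrows is \emph{closed} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\Cl$ is closed under direct products, including the empty one, and under ultraproducts.
\item Let $(h,k)\colon f\to f'$ be a morphism with $h$ and $k$ strict. If $f'\in\Cl$, then $f\in\Cl$. If $h$ and $k$ are also surjective, the converse holds too.
\item If $f\colon M\to N$ is in $\Cl$, then so are $1_M$ and $1_N$.
\item If $f\colon M\to N$ and $g\colon N\to N'$ are arrows such that $gf$ and $1_N$ are in $\Cl$, then $f\in\Cl$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:iso}
The map $\Ar$ is a dual isomorphism from the lattice of finitary extensions of $\vdash^{l}$ onto the lattice of closed classes of arrows.
\end{theorem}

\begin{proof}
We first check that $\Ar(\vdash')$ is closed. A refutation in a product projects to a refutation in some factor, and ultraproducts are covered by \L o\'s's theorem. Refutations pass forward along a morphism with strict components. If the components are also surjective, they pass backward: lift $v$, let the lift of $w$ on $\Var(\varphi)$ be determined by that of $v$, and lift the other values of $w$ arbitrarily. Applying these observations to $f$, $1_M$ and $1_N$ gives (C1) and (C2). Condition (C3) is clear. For (C4), note that $(1_M,g)$ is a morphism from $f$ to $gf$ whose first component is strict.

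By Theorem \ref{thm:two}, $\Ar$ is a dual order embedding. To prove that it is onto, fix a closed class $\Cl$. Let $\vdash'$ be the logic defined by $\{\PL(f):f\in\Cl\}$. It extends $\vdash^{l}$ by Theorem \ref{thm:BMP}(i), and it is finitary by (C1). By (C3) and Lemma \ref{lem:two}, its valid rules are those satisfied by all members of $\Cl$. Clearly $\Cl\subseteq\Ar(\vdash')$.

We claim that for each $f\colon M\to N$ in $\Ar(\vdash')$ there are
\begin{itemize}
\item an arrow $\hat f\colon\hat M\to\hat N$,
\item a morphism $\hat f\to f$ whose components are strict and surjective, and
\item a morphism $(h,k)\colon\hat f\to f'$ with $f'\in\Cl$ and $h$ strict.
\end{itemize}

Write $M=\langle\A,F\rangle$ and $N=\langle\B,G\rangle$. Take disjoint sets of variables $Y=\{x_a:a\in A\}$ and $Z=\{y_b:b\in B\}$. Define $v\colon\Fm(Y)\to\A$ and $w\colon\Fm(Y\cup Z)\to\B$ by
\[
v(x_a)=a,\qquad w(x_a)=f(a),\qquad w(y_b)=b.
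\]
Let $\hat f$ be the inclusion of $\hat M=\langle\Fm(Y),v^{-1}[F]\rangle$ into $\hat N=\langle\Fm(Y\cup Z),w^{-1}[G]\rangle$. Then $(v,w)$ is the first morphism required.

Fix an undesignated element $\varphi$ of $\hat M$ and a variable $y\in Z$. Let $\Gamma\subseteq v^{-1}[F]$ and $\Delta\subseteq w^{-1}[G]$ be finite, and let $x_1,\dots,x_n$ list the variables of $Y$ that occur in $\Gamma\cup\Delta\cup\{\varphi\}$. Up to a renaming of variables,
\[
\Gamma\cup\{\delta\cdot y:\delta\in\Delta\}\rhd\varphi\cdot x_1\cdots x_n
\]
is a rule refuted by $f$. Hence it is refuted by some $g\in\Cl$. Extend the refuting valuations to homomorphisms $v'$ on $\Fm(Y)$ and $w'$ on $\Fm(Y\cup Z)$ in such a way that $w'\hat f=gv'$. The elements of $v'[\Gamma]$ and $w'[\Delta]$ are designated, and $v'(\varphi)$ is not.

Take an ultrafilter on the set of pairs $(\Gamma,\Delta)$ that contains all principal upsets of the inclusion order. The corresponding ultraproduct $f_\varphi$ of the arrows $g$ lies in $\Cl$. It receives a morphism from $\hat f$ that keeps $\varphi$ undesignated. The product $f'$ of all the arrows $f_\varphi$ then receives a morphism from $\hat f$ with strict first component. This proves the claim.

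Now let $f\colon M\to N$ be in $\Ar(\vdash')$. Apply the claim first to $1_N$. We obtain a model $L$ with a strict surjection onto $N$ and a strict homomorphism into the domain of a member of $\Cl$. By (C3) and (C2), we have $1_L\in\Cl$, and then $1_N\in\Cl$.

Next apply the claim to $f$. Since $\hat N$ maps strictly onto $N$, (C2) gives $1_{\hat N}\in\Cl$. The pair formed by $h$ and the identity is a morphism from $k\hat f$ to $f'$ with strict components, so $k\hat f\in\Cl$. By (C4) we get $\hat f\in\Cl$, and by (C2) we get $f\in\Cl$.
\end{proof}

The lattice splits into intervals indexed by the finitary extensions of $\vdash$.

\begin{corollary}
For each finitary extension $\vdash'$ of $\vdash^{l}$ there is exactly one finitary extension $\vdash_1$ of $\vdash$ such that ${\vdash_1^{l}}\subseteq{\vdash'}\subseteq{\vdash_1}$.
\end{corollary}

\begin{proof}
Let $\vdash_1$ be the join of $\vdash$ and $\vdash'$. The members of $\Ar(\vdash')$ are arrows between models of $\vdash_1$. Hence ${\vdash_1^{l}}\subseteq{\vdash'}$ by Theorems \ref{thm:BMP}(i) and \ref{thm:two}.

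If $\vdash_2$ has the same properties, then ${\vdash_1}\subseteq{\vdash_2}$. Conversely, let $\Gamma\rhd\varphi$ be a rule of $\vdash_2$ with variables $x_1,\dots,x_n$. Then $\Gamma\vdash_2^{l}\varphi\cdot x_1\cdots x_n$. So this inference holds in $\vdash'$, and $\Gamma\vdash_1\varphi$.
\end{proof}

\section{Characteristic rules}\label{sec:char}

Assume in addition that the language is finite and that $\vdash$ is finitely equivalential, as witnessed by $E(x,y)$. An arrow is \emph{reduced}, or \emph{finite}, if its domain and codomain are. For a finite matrix $M=\langle\A,F\rangle$ and variables $\vec x=(x_c)_{c\in A}$, put
\[
D_M(\vec x)=\{x_c:c\in F\}\cup\bigcup E\bigl(g(x_{c_1},\dots,x_{c_n}),\,x_{g(c_1,\dots,c_n)}\bigr),
\]
where the union ranges over all basic operations $g$ and all $c_1,\dots,c_n\in A$. A valuation $v$ in a reduced model designates all of $D_M(\vec x)$ exactly when $c\mapsto v(x_c)$ is a homomorphism of matrices.

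\begin{definition}
Let $f\colon M\to N$ be a finite arrow, let $c_1,\dots,c_r$ list the elements of $M$, and let $a$ be one of them. Take disjoint families of variables $\vec x$ and $\vec y$, indexed by $M$ and $N$, and fix one variable $y$ in $\vec y$. The \emph{characteristic rule} $\chi(f,a)$ is
\[
D_M(\vec x)\cup\Bigl\{\delta\cdot y:\delta\in D_N(\vec y)\cup\bigcup_{c}E(x_c,y_{f(c)})\Bigr\}\ \rhd\ x_a\cdot x_{c_1}\cdots x_{c_r}.
\]
\end{definition}

\begin{lemma}\label{lem:char}
A reduced arrow $f'$ refutes $\chi(f,a)$ if and only if there is a morphism $(h,k)\colon f\to f'$ with $h(a)$ undesignated. If $f(a)$ is designated, then $\chi(f,a)$ is valid in $\vdash$.
\end{lemma}

\begin{proof}
In this rule $\Gamma^{+}=D_M(\vec x)$. Given valuations $v$ and $w$ with $w(x_c)=f'(v(x_c))$ for all $c$, put $h(c)=v(x_c)$ and $k(d)=w(y_d)$. The premises say that $h$ and $k$ are homomorphisms of matrices and that $f'h=kf$. The conclusion says that $h(a)$ is designated. This proves the first assertion.

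If $f'$ is an identity, then $h(a)=k(f(a))$, which is designated when $f(a)$ is. Since $\vdash$ is complete with respect to its reduced models, the second assertion follows.
\end{proof}

For a variety $\K$, an \emph{arrow in $\K$} is a homomorphism between members of $\K$, and morphisms of arrows are defined as before. Part (ii) of the next lemma does not involve $\vdash$.

\begin{lemma}\label{lem:anti}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item For $n\in\omega$, let $f_n$ be a finite reduced arrow, and let $a_n$ be an undesignated element of its domain with $f_n(a_n)$ designated. Suppose that, for $m\ne n$, every morphism $f_n\to f_m$ sends $a_n$ to a designated element. Then the powerset of $\omega$ order-embeds into the finitary logics between $\vdash^{l}$ and $\vdash$.
\item Let $\K$ be a strongly irregular variety in a finite language. For $n\in\omega$, let $f_n$ be a finite arrow in $\K$, and let $a_n\neq a'_n$ satisfy $f_n(a_n)=f_n(a'_n)$. Suppose that, for $m\ne n$, every morphism $f_n\to f_m$ identifies $a_n$ and $a'_n$. Then the powerset of $\omega$ order-embeds into the quasivarieties between $\K$ and $\widetilde{\K}$.
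\end{enumerate}
\end{lemma}

\begin{proof}
(i): Put $\chi_n=\chi(f_n,a_n)$. By Lemma \ref{lem:char}, each $\chi_n$ is valid in $\vdash$, and $f_m$ refutes $\chi_n$ exactly when $m=n$. By Lemma \ref{lem:two}, the model $\PL(f_m)$ of $\vdash^{l}$ validates $\chi_n$ exactly when $m\ne n$. So the extension of $\vdash^{l}$ by $\{\chi_n:n\in P\}$ contains $\chi_m$ if and only if $m\in P$.

(ii): Let $e$ be a homomorphism from $\PL(f_n)$ into a member of $\K$, or into $\PL(f_m)$ with $m\neq n$. By \eqref{eq:dot}, $e$ sends fibers into fibers and preserves their order. Moreover, $f_n(c)=c\cdot d$ for $c$ in the lower fiber and $d$ in the upper one.

If both fibers are sent into the same fiber, then $e(c)=e(c)\cdot e(d)=e(f_n(c))$. Otherwise the restrictions of $e$ to the two fibers form a morphism $f_n\to f_m$. In either case $e(a_n)=e(a'_n)$.

Consider the quasi-identity whose premises are the operation tables of $\PL(f_n)$ and whose conclusion identifies $a_n$ and $a'_n$. It fails in $\PL(f_n)$, and it holds in $\K$ and in every other $\PL(f_m)$. Hence the quasivariety generated by $\K\cup\{\PL(f_m):m\in P\}$ contains $\PL(f_n)$ if and only if $n\in P$.
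\end{proof}

\section{Companions with finitely many extensions}\label{sec:finite}

We begin with the analogue of Lemma \ref{lem:two} for quasi-identities.

\begin{lemma}\label{lem:quasi}
If a quasi-identity fails in a P\l onka sum of algebras $\A_i$, then it fails in a subalgebra of the form $A_i\cup A_j$ with $i\le j$, under a valuation that sends one side of the conclusion into $A_i$. In particular, if $\K$ is strongly irregular, then every subquasivariety of $\widetilde{\K}$ is generated by sums with at most two fibers.
\end{lemma}

\begin{proof}
Let the quasi-identity have conclusion $s\approx t$ and fail under $e$. Let $e(s)\in A_i$ and $e(t)\in A_{i'}$. Exchanging $s$ and $t$ if necessary, we may assume that $i'=i$ or $i'\nleq i$. Let $j$ be the join of the indices of the values of all variables involved.

On the subalgebra $\bigcup_{k\le j}A_k$, define a map $\pi$ into $A_i\cup A_j$ as follows. For $c\in A_k$, put $\pi(c)=f_{ki}(c)$ if $k\le i$, and $\pi(c)=f_{kj}(c)$ otherwise. A join of indices lies below $i$ exactly when all of them do, so $\pi$ is a homomorphism. The premises therefore hold under $\pi e$.

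We have $\pi e(s)=e(s)$. If $i'=i$, then $\pi e(t)=e(t)$. If $i'\nleq i$, then $\pi e(t)\in A_j$ and $j\ne i$. In both cases the conclusion fails.
\end{proof}

\begin{definition}
A variety $\K$ has \emph{small retracts} if there is a number $r$ with the following property. For every finite arrow $f\colon\A\to\B$ in $\K$ and all $a,a'\in A$, there are an arrow $f_0\colon\A_0\to\B_0$ with $|A_0|,|B_0|\le r$ and morphisms
\[
(h,k)\colon f\to f_0,\qquad (h',k')\colon f_0\to f
\]
such that $hh'$ and $kk'$ are identities, and $h(a)\ne h(a')$ whenever $a\ne a'$.
\end{definition}

\begin{theorem}\label{thm:finite}
Let $\K$ be a locally finite, strongly irregular variety in a finite language. If $\K$ has small retracts, then $\widetilde{\K}$ has finitely many subquasivarieties. If, moreover, $\vdash$ is a finitary logic algebraized by $\K$, then $\vdash^{l}$ has finitely many extensions, and all of them are finitary.
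\end{theorem}

\begin{proof}
We claim that a quasi-identity that fails in a member of $\widetilde{\K}$ fails in a subalgebra with at most $2r$ elements. By Lemma \ref{lem:quasi} and local finiteness, it fails in a finite subalgebra that either belongs to $\K$ or has the form $\PL(f)$. In the second case, one side of the conclusion takes its value in the lower fiber.

In the first case, call the subalgebra $\A$. Apply the definition of small retracts to $1_{\A}$ and the two values of the conclusion. The quasi-identity then fails in $\A_0$, which embeds into $\A$.

In the second case, choose a small retract $f_0$ of $f$ that separates the two values, if both lie in the lower fiber. If they lie in different fibers, choose any small retract. Then $h\cup k$ is a homomorphism $\PL(f)\to\PL(f_0)$ that keeps the two values distinct. So the quasi-identity fails in $\PL(f_0)$, which embeds into $\PL(f)$ by $h'\cup k'$. This proves the claim.

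Thus each subquasivariety of $\widetilde{\K}$ is generated by its members of size at most $2r$. Up to isomorphism there are only finitely many such algebras.

Now let $\vdash'$ be any extension of $\vdash^{l}$, and suppose that $\Gamma\nvdash'\varphi$. This inference fails in a reduced model $M$ of $\vdash'$. By Theorem \ref{thm:BMP}(iii), the algebra of $M$ lies in $\widetilde{\K}$. Equations in one variable are evaluated inside fibers, so the designated set of $M$ is defined by $\tau(x)$. We may take $\tau$ finite, since $\K$ is locally finite.

For each finite $\Gamma_0\subseteq\Gamma$, the failure of $\Gamma_0\rhd\varphi$ in $M$ is thus the failure of a quasi-identity. By the claim, it occurs in a submatrix with at most $2r$ elements. These submatrices form a finite set up to isomorphism, so they define a finitary logic. Hence the inference from $\Gamma$ to $\varphi$ fails in one of them.

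It follows that $\vdash'$ is complete with respect to its models of size at most $2r$. This gives both assertions about extensions.
\end{proof}

\begin{corollary}\label{cor:disc}
Let $\K$ be a finitely generated discriminator variety in a finite language. Then $\widetilde{\K}$ has finitely many subquasivarieties, and the companion of a finitary logic algebraized by $\K$ has finitely many extensions.
\end{corollary}

\begin{proof}
If $t$ is a discriminator term, then $\K$ satisfies $t(y,y,x)\approx x$, so it is strongly irregular. It remains to find small retracts.

We use the following standard facts \cite[Chapter IV]{BS}. The variety $\K$ is congruence distributive and has finitely many simple members, all finite. Their subalgebras are simple or trivial, and every finite member of $\K$ is a product of simple ones. Hence a homomorphism from such a product into a simple member is constant or factors through a projection.

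Consequently, a finite arrow is isomorphic to a product of arrows
\[
f_u\colon\mathbf S_u\to\prod_{w\in W_u}\mathbf T_w .
\]
Here the $\mathbf T_w$ are simple, and so are the $\mathbf S_u$, except for one trivial algebra that accounts for the constant components. We take all these algebras from a fixed finite set of representatives.

In each $f_u$, delete repeated components $\mathbf S_u\to\mathbf T_w$. Then delete repeated factors $f_u$, keeping a factor in which $a$ and $a'$ differ if there is one. Each deletion is a projection with a diagonal map as a section. The size of the resulting arrow is bounded in terms of $\K$.
\end{proof}

This covers, for example, the finite-valued \L ukasiewicz and Post logics and the global consequence of every tabular extension of S5.

\section{Superintuitionistic logics}\label{sec:si}

We work in the language $\wedge,\vee,\to,\neg$. A superintuitionistic logic is algebraized by a variety $\K$ of Heyting algebras, with $1$ as the only designated element. It meets the assumptions of Sections \ref{sec:two} and \ref{sec:char}. The \emph{finite-valued G\"odel logics} are those for which $\K$ is generated by a nontrivial finite chain. Classical logic is one of them.

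Recall the duality for finite Heyting algebras \cite{CZ}. These are the algebras $\Up(U)$ of upsets of finite posets $U$, where $U$ may be empty. The homomorphisms $\Up(U)\to\Up(W)$ are the maps $g^{-1}$, where $g\colon W\to U$ is a \emph{p-morphism}, that is, $g[\up w]=\up g(w)$ for all $w$. We call $U$ a \emph{$\K$-poset} if $\Up(U)\in\K$. This holds as soon as each $\up u$ is a $\K$-poset.

A \emph{map} from a p-morphism $g'\colon W'\to U'$ to a p-morphism $g\colon W\to U$ is a pair $(\sigma,\rho)$ of p-morphisms $\sigma\colon W'\to W$ and $\rho\colon U'\to U$ with $g\sigma=\rho g'$. These maps correspond to the morphisms from the arrow $g^{-1}$ to the arrow $(g')^{-1}$. We say that $w\in W$ lies \emph{over} $g(w)$, and that a point of $U$ is \emph{covered} if it belongs to $g[W]$.

\subsection{Finite-valued G\"odel logics}

\begin{lemma}\label{lem:godel}
The variety generated by a finite Heyting chain has small retracts.
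\end{lemma}

\begin{proof}
There is an $n$ such that, in every finite poset of this variety, each $\up x$ is a chain with at most $n$ points. Let $g\colon W\to U$ be a p-morphism between such posets. If $U$ is empty there is nothing to prove. Otherwise pick $u\in U$, taking it in the symmetric difference of the two given upsets if they are distinct.

It suffices to find upsets $U_0\ni u$ and $W_0$ of bounded size with $g[W_0]\subseteq U_0$, together with a map from $g$ to its restriction $W_0\to U_0$ that is the identity on $W_0$ and $U_0$. Indeed, the inclusions then dualize to $(h,k)$, and this map dualizes to $(h',k')$.

Let $C=\up u$, with greatest element $c$. If $W$ is empty, take $U_0=C$. Send $x$ to the least element of $\up x\cap C$, or to $c$ if that set is empty.

If $W$ is not empty, pick a maximal point $w_0\in W$, choosing it over $c$ if $c$ is covered. Put $U_0=C\cup\{g(w_0)\}$ and $W_1=g^{-1}[C]\cup\{w_0\}$. Define
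\[
\rho(x)=\min(\up x\cap C),\qquad \sigma(w)=\min(\up w\cap g^{-1}[C]),
\]
where an empty intersection gives the value $g(w_0)$ or $w_0$, respectively. Since principal upsets are chains, $\rho$ and $\sigma$ are p-morphisms. They fix $U_0$ and $W_1$ pointwise. Moreover $g[\up w\cap g^{-1}[C]]=\up g(w)\cap C$, so $g\sigma=\rho g$.

Regard $W_1$ as a forest labeled by $g$. Suppose that two distinct points are both maximal or have the same immediate successor, and that their downsets are isomorphic as labeled trees. Mapping the first downset onto the second is a label-preserving p-morphism onto the upset obtained by deleting the first. Repeat this as long as possible, and call the result $W_0$. There are at most $n+1$ labels and the height is at most $n$. By induction on the height, the size of $W_0$ is bounded in terms of $n$.
\end{proof}

\begin{example}
For classical logic this proof produces three arrows: the identity of the two-element algebra $\mathbf 2$, a projection $\pi\colon\mathbf 2^2\to\mathbf 2$, and $\mathbf 2\to\mathbf 1$. A closed class that contains one of them contains the preceding ones, because $\pi$ is the product of the other two. Thus the consistent extensions of PWK are PWK, the logic of $\PL(\pi)$, and classical logic. The rules $x,\neg x\rhd y$ and modus ponens separate them. This recovers the result of \cite{PP21}. \qed
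\end{example}

\subsection{Three independent families}

The \emph{fork} is the three-element poset with one point below two incomparable points. The \emph{diamond} is obtained from it by adding a top. The following fact is well known.

\begin{lemma}\label{lem:cases}
Let $\K$ be a nontrivial variety of Heyting algebras that is not generated by a finite chain. Then the fork is a $\K$-poset, or the diamond is a $\K$-poset, or all finite chains are $\K$-posets.
\end{lemma}

\begin{proof}
If $\K$ satisfies $(x\to y)\vee(y\to x)\approx1$, then it contains all finite chains \cite{HK}. Suppose that it does not satisfy this equation.

If $\neg b\vee\neg\neg b\ne1$ in some member of $\K$, put $p=\neg b$ and $q=\neg\neg b$. Otherwise, choose $b$ and $c$ in a subdirectly irreducible member so that $p=b\to c$ and $q=c\to b$ satisfy $p\vee q\ne1$. In that member every nonzero element has negation $0$.

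In both cases $p\to q=q$ and $q\to p=p$, and $\{0,p\wedge q,p,q,p\vee q,1\}$ is a subalgebra. Its dual is the fork if $p\wedge q=0$, and the diamond otherwise.
\end{proof}

Consider an infinite family of p-morphisms $g_n\colon W_n\to U_n$ between finite posets, each with an uncovered point $u_n\in U_n$. Call the family \emph{independent} if, for $m\ne n$, no map $(\sigma,\rho)$ from $g_m$ to $g_n$ has $u_n$ in the range of $\rho$.

\begin{lemma}\label{lem:diamond}
If the diamond is a $\K$-poset, then there is an independent family over $\K$-posets.
\end{lemma}

\begin{proof}
Let $U$ be the chain $u<z_2<z_1$, which is a p-morphic image of the diamond. Let $H$ be a finite loopless graph with at least one edge and no isolated vertices. Let $W_H$ consist of the edges of $H$, its vertices and a top, with each edge below its two ends. Send the edges to $z_2$ and all other points to $z_1$. This is a p-morphism $g_H\colon W_H\to U$ between $\K$-posets, and $u$ is uncovered.

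Let $(\sigma,\rho)$ be a map from $g_H$ to $g_{H'}$ with $u$ in the range of $\rho$. Then $\rho$ is onto, hence the identity. So $\sigma$ sends edges to edges. It maps the four-element upset of an edge onto another four-element upset, hence isomorphically. Thus $\sigma$ restricts to a graph homomorphism $H\to H'$.

By Erd\H os's theorem on graphs of large girth and large chromatic number \cite{Er}, there are graphs $H_0,H_1,\dots$ with the following properties. Their chromatic numbers are at least $3$ and strictly increasing, and the girth of $H_n$ exceeds the number of vertices of every earlier graph. There is no homomorphism from a later graph to an earlier one, by the chromatic numbers. There is none from an earlier graph to a later one, since its image would be a forest. So the $g_{H_n}$ are independent.
\end{proof}

\begin{lemma}\label{lem:fork}
If the fork is a $\K$-poset, then there is an independent family over $\K$-posets.
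\end{lemma}

\begin{proof}
For a prime $p$, consider the graph with vertices $s$, $t$ and $c_i,d_i$ for $i\in\mathbb Z_p$, and with edges
\[
st,\qquad sc_i,\qquad c_id_i,\qquad c_{i+1}d_i,\qquad d_it .
\]
Let $U_p$ be the poset of its vertices and edges, with each edge below its two ends. It is a $\K$-poset.

Let $P_i$ be the upset formed by the vertices and edges of the path $s,c_i,d_i$. Let $Q_i$ be that of the path $c_{i+1},d_i,t$. Let $W_p$ be the disjoint union of all $P_i$ and $Q_i$, and let $g_p\colon W_p\to U_p$ be the union of the inclusions. The only uncovered point is the edge $u_p=st$.

Let $(\sigma,\rho)$ be a map from $g_p$ to $g_q$ with $u_q$ in the range of $\rho$. Covered points are sent to covered points, so $\rho(u_p)=u_q$. Hence $\rho$ fixes or exchanges $s$ and $t$.

The map $\rho$ sends vertices to vertices. It sends the ends of a covered edge to the ends of a covered edge or to a single vertex. In the graph of covered edges, $s$ and $t$ have distance $3$. Every $c_i$ and $d_i$ lies on a shortest path between them, so $\rho$ preserves or exchanges the two layers $\{c_i\}$ and $\{d_i\}$ accordingly. Also, $\sigma$ sends each connected component of $W_p$ into a single component of $W_q$.

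Suppose that $\rho$ fixes $s$ and $t$. Write $\rho(c_i)=c_{\alpha(i)}$ and $\rho(d_i)=d_{\beta(i)}$. The component $P_i$ must go into some $P_j$, so $\alpha(i)=\beta(i)$. The component $Q_i$ must go into some $Q_j$, so $\alpha(i+1)=\beta(i)+1$.

Suppose instead that $\rho$ exchanges $s$ and $t$. Write $\rho(c_i)=d_{\alpha(i)}$ and $\rho(d_i)=c_{\beta(i)}$. Now $P_i$ goes into some $Q_j$, so $\beta(i)=\alpha(i)+1$. Also $Q_i$ goes into some $P_j$, so $\alpha(i+1)=\beta(i)$.

In both cases $\alpha\colon\mathbb Z_p\to\mathbb Z_q$ satisfies $\alpha(i+1)=\alpha(i)+1$ for all $i$. Hence $q$ divides $p$, that is, $q=p$.
\end{proof}

\begin{lemma}\label{lem:chains}
If all finite chains are $\K$-posets, then there is an independent family over $\K$-posets.
\end{lemma}

\begin{proof}
Let $U$ be the chain $z_1>z_2>z_3>z_4>u$. For $n\ge1$, start with a chain $s_1>\dots>s_{2n}$ lying over $z_1$. For each $k$ with $n<k\le 2n$, attach immediately below $s_k$ a new four-element chain, which we call a \emph{tooth}. Read downward, the tooth lies over
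\[
z_2,z_2,z_3,z_4\quad\text{if $k$ is odd},\qquad z_2,z_3,z_3,z_4\quad\text{if $k$ is even}.
\]
This defines a p-morphism $g_n\colon W_n\to U$ with $u$ uncovered. All principal upsets of $W_n$ are chains, so $W_n$ is a $\K$-poset.

Let $(\sigma,\rho)$ be a map from $g_m$ to $g_n$ with $u$ in the range of $\rho$. Then $\rho$ is the identity. Let $w$ be the bottom of the tooth at $s_k$ in $W_m$. Since $\sigma(w)$ lies over $z_4$, it is the bottom of the tooth at some $s_{\ell(k)}$ in $W_n$.

Now $\sigma$ maps the chain $\up w$ onto the chain $\up\sigma(w)$. So, for each $i$, the second chain has at most as many points over $z_i$ as the first. It follows that $\ell(k)\le k$ and that $\ell(k)$ has the same parity as $k$. Moreover $\sigma(s_k)=s_{\ell(k)}$, since these are the least points over $z_1$ in the two chains.

Taking $k=m+1$ gives $n+1\le\ell(m+1)\le m+1$, so $n\le m$. On the other hand, $\ell$ is nondecreasing and changes parity at each step. It is therefore an injection of $\{m+1,\dots,2m\}$ into $\{n+1,\dots,2n\}$, so $m\le n$.
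\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
Let $\vdash$ be a consistent superintuitionistic logic, and let $\K$ be its variety of Heyting algebras.
\begin{enumerate}[\normalfont(i)]
\item If $\vdash$ is a finite-valued G\"odel logic, then $\vdash^{l}$ has finitely many extensions and $\widetilde{\K}$ has finitely many subquasivarieties.
\item Otherwise, the powerset of $\omega$ order-embeds into the finitary logics between $\vdash^{l}$ and $\vdash$, and into the quasivarieties between $\K$ and $\widetilde{\K}$. In particular, both intervals have cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Combine Lemma \ref{lem:godel} with Theorem \ref{thm:finite}.

(ii): By Lemmas \ref{lem:cases}--\ref{lem:chains}, there is an independent family $g_n\colon W_n\to U_n$ over $\K$-posets, with uncovered points $u_n$. Put $f_n=g_n^{-1}$ and $a_n=U_n\setminus\down u_n$. Then $a_n\ne1$. The set $g_n[W_n]$ is an upset that omits $u_n$, so $f_n(a_n)=1$.

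For a p-morphism $\rho$ into $U_n$, we have $\rho^{-1}(a_n)\ne1$ exactly when $u_n$ lies in the range of $\rho$. By independence, every morphism $f_n\to f_m$ with $m\ne n$ therefore sends $a_n$ to $1$. Both parts of Lemma \ref{lem:anti} apply, the second with $a'_n=1$. The cardinalities cannot be larger, since there are only countably many rules and quasi-identities.
\end{proof}

All the logics in (ii) have the same theorems as $\vdash$, and all but countably many of them are not recursively axiomatizable. The size of the interval is not inherited from $\vdash$. By Citkin's theorem \cite{Ci}, the logic of the fork, the logic of the diamond and G\"odel--Dummett logic have only axiomatic finitary extensions. The first two have finitely many, and the third has countably many.

The independent families can be used in other languages as well.

\begin{corollary}\label{cor:others}
There are $2^{\aleph_0}$ finitary logics between $\vdash^{l}$ and $\vdash$ in each of the following cases.
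\begin{enumerate}[\normalfont(i)]
\item $\vdash$ is an axiomatic extension of the full Lambek calculus that is valid in all finite Heyting chains. Examples are $\mathrm{FL}$, $\mathrm{FL}_{\mathrm{ew}}$, $\mathrm{MTL}$ and $\mathrm{BL}$.
\item $\vdash$ is the global consequence of a normal modal logic that is valid in the fork, in the diamond, or in all finite chains. Examples are $\mathrm K$, $\mathrm{K4}$, $\mathrm{S4}$, $\mathrm{S4.3}$ and $\mathrm{Grz}$.
\end{enumerate}
\end{corollary}

\begin{proof}
These logics are finitary and finitely equivalential, and $x\wedge(x\vee y)$ is a partition function for them. In (i), the Heyting algebras arising from Lemma \ref{lem:chains} are reduced models, with the same homomorphisms as before. In (ii), replace $\Up(U)$ by the modal algebra of all subsets of $U$. Homomorphisms between such algebras again correspond to p-morphisms. In both cases the proof of Theorem \ref{thm:main}(ii) applies unchanged.
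\end{proof}

\begin{example}\label{ex:dl}
Let $\K$ be the variety of bounded distributive lattices, which has no proper nontrivial subquasivariety. Its regularization is generated by a three-element algebra. We show that $\widetilde{\K}$ has $2^{\aleph_0}$ subquasivarieties.

Finite members of $\K$ are dual to finite posets, and homomorphisms are dual to order-preserving maps. For a prime $p$, let $U_p$ be the poset given by
\[
s<u<t,\qquad s<c_i,\qquad d_i<c_i,\qquad d_i<c_{i+1},\qquad d_i<t\qquad(i\in\mathbb Z_p).
\]
Let $W_p$ be the disjoint union of the subposets $P_i=\{s,c_i,d_i\}$ and $Q_i=\{c_{i+1},d_i,t\}$, and let $g_p\colon W_p\to U_p$ be the union of the inclusions. Put $a=\up u$ and $a'=\{t\}$. These upsets are identified by $g_p^{-1}$.

Suppose that a morphism from $g_q^{-1}$ to $g_p^{-1}$ separates $a$ and $a'$. Its dual $(\sigma,\rho)$ then has $u$ in the range of $\rho$. Since $u$ is the only uncovered point, $\rho(u)=u$. Hence $\rho(s)=s$ and $\rho(t)=t$.

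Call two points of $U_p$ adjacent if they are images of comparable points of $W_p$. Then $\rho$ preserves adjacency, and apart from loops this is the graph of covered edges from Lemma \ref{lem:fork}. The argument given there shows that $p=q$. So Lemma \ref{lem:anti}(ii) applies. \qed
\end{example}

\end{document}
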